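\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}
\newcommand{\abs}[1]{\left\lvert #1 \right\rvert}
\newcommand{\norm}[1]{\left\lVert #1 \right\rVert}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\epsilon}
\newtheorem{prop}{Proposition}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{fact}[prop]{Fact}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\theoremstyle{definition}
\newtheorem{definition}[prop]{Definition}

\begin{document}

\title{Flattened manifolds, billiards and Anosov geodesic flows}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We flatten a closed manifold onto a Riemannian billiard table, in any dimension and codimension. The geodesic flow converges to the billiard flow without any assumption on the curvature of the fold. For a nondegenerate fold, it converges in every $C^m$ topology at the optimal rate $\e^2\abs{\log\e}$. For dispersing tables, we give a criterion for the Anosov property which depends only on the table, and which is sharp for generic tables of dimension $2$. These results answer three questions of Kourganoff. As an application, every closed orientable surface of genus at least $3$ embeds in the round sphere $\mathbb S^3$ with an Anosov geodesic flow. The previous bound on the genus was $11$.
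\end{abstract}

\section{Introduction}

\subsection{Geodesic flows and billiards}

The idea of viewing a billiard as the geodesic flow of a very flat surface goes back to Birkhoff~\cite{Bir} for the ellipse, and to Arnold~\cite{Arn} for dispersing tables. Kourganoff~\cite{Kou} turned it into two theorems. He considers a compact surface in $\R^3$ or $\mathbb T^2\times\R$ and contracts it by a factor $\e$ in the vertical direction. The surface is required to be vertical only above the walls of the table, and to have nonzero vertical curvature there. He proves that the geodesic flow converges locally uniformly to the billiard flow away from tangential collisions \cite[Theorem 4]{Kou}, and that it is Anosov for small $\e$ if the table is dispersing with finite horizon \cite[Theorem 5]{Kou}. He then asks whether the assumption on the vertical curvature is necessary, whether the ambient space may have higher dimension, and whether the derivatives converge.

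Some extensions have been obtained since. In~\cite{KouS}, the Anosov theorem is proved for certain tables in $\mathbb S^2$ with circular obstacles, when the surface is rotationally symmetric near each wall. Giannetto~\cite{Gia} considers hypersurfaces folding onto a Riemannian table of any dimension. He shows that short geodesic segments subconverge uniformly, and that the limits which are transverse to the wall are billiard trajectories. This requires either a uniform lower bound on the curvature, which fails at dispersing walls, or a uniform length up to which these geodesics minimize. For flat Sinai tables, Finamore and Leguil~\cite{FL} describe the limit of Kourganoff's surfaces as a locally $\mathrm{CAT}(0)$ space, using a normal form in the boundary layer, and apply it to marked length spectrum rigidity. Smooth convergence with error estimates is known for a different approximation of billiards, by steep potentials \cite{TRK,RRT}.

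In this paper we answer the three questions, for Riemannian tables of any dimension. The assumption on the vertical curvature can be removed from the convergence theorem (Theorem~\ref{thmC0}), although not from the Anosov theorem. When it holds, all derivatives converge, and we find the exact order of the error (Theorem~\ref{thmCm}). For dispersing tables, we bound the index form of the flattened manifold from both sides by index forms of the table (Theorem~\ref{thmAnosov}). The resulting Anosov criterion needs no symmetry and no sign condition on the curvature of the table. It contains the Anosov theorems for flattened surfaces of \cite{Kou} and \cite{KouS}.

\subsection{Embedded surfaces}

Donnay and Pugh~\cite{DP} proved that $\R^3$ contains closed surfaces with Anosov geodesic flow, and Donnay and Visscher~\cite{DV} recently constructed one of genus about $1.73\times10^{10}$. In the round sphere $\mathbb S^3$, Kourganoff~\cite{KouS} obtained every genus at least $11$, starting from a table with twelve circular obstacles. Our criterion allows obstacles of any strictly convex shape. With four obstacles which almost fill the faces of a spherical tetrahedron, we reach genus $3$ (Theorem~\ref{thmGenus}). Since the sphere and the torus carry no Anosov geodesic flow, only genus $2$ remains open.

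\section{Main results}

All manifolds and metrics are $C^\infty$. A \emph{billiard table} is a compact connected Riemannian manifold $(D,g)$ of dimension $n\geq2$ with nonempty boundary. The components of $\partial D$ are the \emph{walls}. Near them we use Fermi coordinates $(x,y)$, where $x\in\partial D$ and $y$ is the distance to $\partial D$, and we write
\[ g=G_{ij}(x,y)\,dx^idx^j+dy^2,\qquad S=\Hess y=\tfrac12\partial_yG. \]

\begin{definition}
A \emph{flattening} onto $D$ consists of a closed connected $n$-manifold $\Sigma$, a smooth surjection $\pi:\Sigma\to D$, and a family
\[ g_\e=\pi^*g+\e^2h_\e, \]
where the symmetric $2$-tensor $h_\e$ depends smoothly on $\e\geq0$, and $h_0$ is positive definite on $\ker d\pi$. We write $Z=\pi^{-1}(\partial D)$.
\end{definition}

Fix a Riemannian metric $\bar g$ on $\Sigma$. By compactness, $h_0+Cg_0$ is positive definite for large $C$. Thus, for small $\e>0$,
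\begin{equation}\label{eqLower} g_\e\geq\tfrac12g_0+c\,\e^2\bar g . \end{equation}
Here and below, $C$ and $c$ are positive constants which do not depend on $\e$.

For example, let $(\pi,F):\Sigma\to B\times\R^d$ be an immersion, where $B$ is a Riemannian manifold and $\pi(\Sigma)=D\subseteq B$. The metric induced by $(\pi,\e F)$ is a flattening, with $h_\e=\abs{dF}^2$. The setting of~\cite{Kou} is the case $d=1$ and $B=\R^2$ or $\mathbb T^2$.

Let $\Phi^\e_t$ be the geodesic flow of $g_\e$ on $T\Sigma$, and $\Psi_t$ the billiard flow on $TD$. Let $A$ be the open set of all $(t,v)\in\R\times T(\Sigma\setminus Z)$, $v\neq0$, such that the billiard trajectory of $d\pi(v)$ between the times $0$ and $t$ meets the walls finitely many times, always transversally, and ends in $\Int D$.

\begin{thm}\label{thmC0}
Assume that
\begin{enumerate}
\item\label{A1} $d\pi$ has rank $n$ on $\Sigma\setminus Z$ and rank $n-1$ on $Z$.
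\end{enumerate}
Then $d\pi\circ\Phi^\e_t(v)$ converges to $\Psi_t\circ d\pi(v)$ as $\e\to0$, uniformly on compact subsets of $A$.
\end{thm}

For a hypersurface of $B\times\R$, the condition on $Z$ is automatic, so Assumption~\ref{A1} is the first assumption of \cite[Theorem 4]{Kou}. The second one, on the vertical curvature, is Assumption~\ref{A2} below.

\begin{thm}\label{thmCm}
In addition to Assumption~\ref{A1}, assume that
\begin{enumerate}\setcounter{enumi}{1}
\item\label{A2} at each point of $Z$, the Hessian of $y\circ\pi$ is nonzero on $\ker d\pi$.
\end{enumerate}
Then for each $m\geq0$ and each compact set $A'\subseteq A$, the $C^m$ distance on $A'$ between $d\pi\circ\Phi^\e_t(v)$ and $\Psi_t\circ d\pi(v)$ is $O(\e^2\abs{\log\e})$. For every such flattening, there is a compact set $A'$ on which the $C^0$ distance is at least $c\,\e^2\abs{\log\e}$ for small $\e$.
\end{thm}

We now turn to hyperbolicity. We write $R(V,v)=\langle R(V,v)v,V\rangle$, which is the sectional curvature when $V,v$ are orthonormal. For a Riemannian metric $g'$ on a closed manifold, define
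\[ I_\gamma(V)=\int\big(\abs{V'}^2-R(V,\dot\gamma)\big)\,dt,\qquad \Lambda(g')=\inf\frac{I_\gamma(V)}{\int\abs V^2dt}. \]
The infimum is over all unit speed geodesics $\gamma$ defined on $\R$, and all nonzero compactly supported $H^1$ fields $V$ orthogonal to $\dot\gamma$. The geodesic flow is Anosov if and only if $\Lambda(g')>0$ (Fact~\ref{factIndex}), and there are conjugate points if and only if $\Lambda(g')<0$.

To define the corresponding quantities for a table, we must include trajectories which follow a wall for some time. They are called fake in~\cite{Kou} and gliding in~\cite{FL}.

\begin{definition}\label{defIndex}
An \emph{extended trajectory} is a unit speed curve $\Gamma:\R\to D$ which is a locally finite concatenation of geodesic segments of $D$ (\emph{flights}) and geodesic segments of $\partial D$ of positive length (\emph{glides}). At each junction, it is either $C^1$ or reflected transversally on a wall. A transverse reflection is a \emph{collision}. The other times at which $\Gamma(t)\in\partial D$ are the \emph{grazing times}.

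A field $V$ orthogonal to $\dot\Gamma$ is \emph{admissible} if it has compact support, is $H^1$ between collisions, is reflected in the wall at each collision, and is tangent to the wall along each glide. Its index is
\[ I_\Gamma(V)=\int\big(\abs{V'}^2-R(V,\dot\Gamma)\big)\,dt+\sum_{\text{collisions}}2\sin\theta\;S(\hat V,\hat V). \]
Here $\theta$ is the angle between $\dot\Gamma$ and the wall, and $\hat V$ is the projection of $V$ onto $T\partial D$ along $\dot\Gamma$. On the glides, the covariant derivative and the curvature are those of $\partial D$.

Let $\Lambda_-(D)$ be the infimum of $I_\Gamma(V)/\int\abs V^2$ over all $\Gamma$ and all admissible $V\neq0$. Let $\Lambda_+(D)$ be the same infimum over the admissible fields which are tangent to the wall at every grazing time.
\end{definition}

Thus $\Lambda_-(D)\leq\Lambda_+(D)$, and the two definitions differ only at isolated tangencies. If $n=2$, then $V$ is a scalar function which vanishes on the glides, and
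\begin{equation}\label{eqIndex2} I_\Gamma(V)=\int(\dot V^2-KV^2)\,dt+\sum_{\text{collisions}}\frac{2\kappa}{\sin\theta}V^2. \end{equation}
Here $K$ is the Gaussian curvature of $D$, and $\kappa$ is the curvature of the wall, counted positively for a convex obstacle (the opposite sign is used in~\cite{Kou}).

\begin{thm}\label{thmAnosov}
In addition to Assumptions~\ref{A1} and~\ref{A2}, assume that
\begin{enumerate}\setcounter{enumi}{2}
\item\label{A3} $D$ is dispersing: $S$ is positive definite on $T\partial D$.
\end{enumerate}
Then
\[ \Lambda_-(D)\leq\liminf_{\e\to0}\Lambda(g_\e)\leq\limsup_{\e\to0}\Lambda(g_\e)\leq\max(\Lambda_+(D),0). \]
In particular, if $\Lambda_-(D)>0$, the geodesic flow of $g_\e$ is Anosov for all small $\e>0$.

If $n=2$, the upper bound may be replaced by $\Lambda_+(D)$. Moreover, $\Lambda_-(D)=\Lambda_+(D)$ for a residual set of dispersing metrics $g$ on the surface $D$, in the $C^\infty$ topology.
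\end{thm}

For a generic dispersing table of dimension $2$, $\Lambda(g_\e)$ therefore has a limit which does not depend on the flattening. For small $\e$, the flow is Anosov if this limit is positive, and has conjugate points if it is negative.

The following criterion is easy to check. The \emph{horizon} $H$ is the supremum of the lengths of the geodesic segments of $g$ contained in $D$.

\begin{cor}\label{corCriterion}
Let $n=2$ and make Assumptions~\ref{A1}--\ref{A3}. Assume that there is $q>0$ such that $K<q^2$ on $D$, $qH<\pi$, and
\begin{equation}\label{eqCriterion} \kappa(P)\geq q\sin\theta\,\tan(q\ell/2) \end{equation}
whenever a geodesic segment of length $\ell$ in $D$ leaves a wall at $P$ with angle $\theta$. Then the geodesic flow of $g_\e$ is Anosov for all small $\e>0$.
\end{cor}

If $K\leq0$ and $H<\infty$, any small $q$ works. The flat case is \cite[Theorem 5]{Kou}. For a table in $\mathbb S^2$, it suffices that $H<\pi$ and $\min\kappa>\tan(H/2)$. In comparison, \cite{KouS} requires $H<\pi/2$ and $\min\kappa>\frac12\tan H$, as well as circular obstacles and symmetric tubes.

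\begin{remark}
Assumption~\ref{A2} cannot be removed from the Anosov statement. Take a flat dispersing table with finite horizon which has a circular obstacle of radius $r_0$. If the surface has equation $r=r_0+z^4$ near this wall, then for every $\e$ the waist is a closed geodesic along which the curvature vanishes, so the flow is not Anosov. This obstruction is also noted in~\cite{DV}.
\end{remark}

\begin{remark}
For $n\geq3$, we have $\Lambda_-(D)>0$ as soon as $D$ and $\partial D$ have negative sectional curvature. An example is a component of the complement of a thin tubular neighborhood of a closed embedded totally geodesic hypersurface, in a closed hyperbolic manifold. In the other direction, infinite glides show that $\Lambda_+(D)\leq\Lambda(g|_{\partial D})$. So $\limsup\Lambda(g_\e)>0$ forces the geodesic flow of each wall to be Anosov.
\end{remark}

In the last section, we deduce from Corollary~\ref{corCriterion}:

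\begin{thm}\label{thmGenus}
Every closed orientable surface of genus at least $3$ has a smooth embedding in the round sphere $\mathbb S^3$ for which the induced geodesic flow is Anosov.
\end{thm}

\bigskip\noindent{\bf Structure of the proofs.} We work with the intrinsic metric and do not use the second fundamental form of $\Sigma$. In Section~\ref{sectC0}, we control the tangential momentum by showing that a geodesic crosses the fold monotonically. In Section~\ref{sectCm}, we use the coordinate across the fold as time, after which the equations converge in $L^1$. In Section~\ref{sectAnosov}, we compute the curvature near the fold, describe all limits of geodesics, and pass to the limit in the index form. Section~\ref{sectSphere} contains the proofs of Corollary~\ref{corCriterion} and Theorem~\ref{thmGenus}.

\bigskip\noindent{\bf Some questions.} We do not know whether the convergence in Theorem~\ref{thmC0} is always $C^1$, whether $\Lambda_-=\Lambda_+$ generically when $n\geq3$, or whether Theorem~\ref{thmGenus} holds in genus~$2$.

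\section{Proof of Theorem~\ref{thmC0}}\label{sectC0}

The map $\pi:\Sigma\setminus Z\to\Int D$ is a proper local diffeomorphism, hence a finite covering. On $\Sigma\setminus Z$, $g_\e$ converges smoothly to the Riemannian metric $g_0$. So we only have to study the geodesics near $Z$. Write $f=y\circ\pi$. Since $f\geq0$, we have $df=0$ on $Z$.

\begin{fact}\label{factChart}
Let $y_1>0$ be small and let $U$ be a small ball in $\partial D$. Then $\pi^{-1}(U\times[0,y_1])$ is a finite disjoint union of charts $U\times[-1,1]$ in which $\pi(x,z)=(x,f(x,z))$. For each $x$, the zero set of $f(x,\cdot)$ is a point or a compact interval. We have $f_z<0$ on its left and $f_z>0$ on its right.
\end{fact}
\begin{proof}
By Assumption~\ref{A1}, $x\circ\pi$ is a submersion on the compact manifold $\{f\leq y_1\}$ and on its boundary. So it is a fibre bundle, whose fibres are compact $1$-manifolds. The restriction of $f$ to a fibre has no positive critical value. In particular, $f$ vanishes on any component of a fibre which is a circle. The union of these circles is open and closed in $\Sigma$ and is contained in $Z\neq\Sigma$, so it is empty. Each component of a fibre is thus an arc, with $f=y_1$ at both ends and no positive critical value. This gives the result.
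\end{proof}

In such a chart, we set $s=\sgn(f_z)f$. Since $df=0$ on $Z$, the function $s$ is $C^1$, with $s_z=\abs{f_z}$ and $\abs{s_x}=\abs{f_x}$.

\begin{lemma}\label{lemMomentum}
Let $\gamma$ be a unit speed geodesic of $g_\e$ in such a chart, and let $\xi_i=g_\e(\dot\gamma,\partial_{x^i})$. Then $\dot x$ and $\dot f$ are uniformly bounded, and
\[ \xi_i=G_{ij}\dot x^j+f_{x^i}\dot f+O(\e),\qquad |\dot\xi|\leq C(1+\abs{f_{xz}}\abs{\dot z}),\qquad \abs\xi_\e^2+\rho^2\dot z^2=1. \]
Here $\abs{\,\cdot\,}_\e$ is the dual norm of the metric induced by $g_\e$ on the slice $\{z=\mathrm{const}\}$, and $0<\rho\leq\abs{f_z}+C\e$.
\end{lemma}
\begin{proof}
By~\eqref{eqLower}, $\dot x$, $\dot f$ and $\e\dot z$ are bounded. The first formula follows from
\[ g_\e=G_{ij}(x,f)\,dx^idx^j+df^2+\e^2h_\e. \]
The Euler--Lagrange equation gives the second one:
\[ \dot\xi_i=\tfrac12(\partial_{x^i}g_\e)(\dot\gamma,\dot\gamma)=\dot f\,f_{x^iz}\,\dot z+O(1). \]
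For the third, decompose $\dot\gamma$ orthogonally with respect to the slice. Then $\rho$ is the length of the component of $\partial_z$ orthogonal to the slice, which is at most the length of $\partial_z$.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thmC0}]
Let $\e_k\to0$ and $(t_k,v_k)\to(t,v)\in A$. It suffices to show that $\Phi^{\e_k}_{t_k}(v_k)$ eventually stays in a compact subset of $T(\Sigma\setminus Z)$, and that its limit points project to $\Psi_t(d\pi(v))$. By induction and time reversal, we may assume that $t>0$ and that there is exactly one collision. Let $t_c$ be its time, $x_0$ its position, $\theta>0$ its angle and $\xi_0$ its tangential momentum. We normalize the speeds to $1$, so that $\abs{\xi_0}=\cos\theta$, and call $\gamma_k$ the geodesics.

Let $\tau>0$ be small. In this proof, $o(1)$ is a quantity whose absolute value has $\lim_{\tau\to0}\limsup_{k\to\infty}$ equal to $0$. Up to the time $t_c-\tau$, $\gamma_k$ converges smoothly to a lift of the billiard trajectory. Shortly before $t_c$, this lift lies in one of the charts of Fact~\ref{factChart}, say on the side $f_z<0$. During the interval $J_\tau=[t_c-\tau,t_c+\tau]$, the geodesic $\gamma_k$ stays in the subset
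\[ N_\tau=\{\abs{x-x_0}\leq C\tau,\ f\leq C\tau\} \]
of this chart. As $\tau\to0$, these compact sets decrease to $\{x_0\}\times J$, where $J$ is the zero set of $f(x_0,\cdot)$. Hence $df=o(1)$ on $N_\tau$, and the metric of the slices there is $G(x_0,0)+o(1)$.

Since $f_x(x_0,\cdot)$ vanishes on $J$, the function $f_{xz}(x_0,\cdot)$ vanishes almost everywhere on $J$. By dominated convergence, with the convention $\sup\emptyset=0$,
\begin{equation}\label{eqSmall} \int_{-1}^1\sup\{\abs{f_{xz}(x,z)}:(x,z)\in N_\tau\}\,dz\underset{\tau\to0}{\longrightarrow}0. \end{equation}

At the time $t_c-\tau$, we have $\xi=\xi_0+o(1)$ and $s=-\tau(\sin\theta+o(1))$. We also have $f_z\dot z=-\sin\theta+o(1)$, so $\dot z>0$. As long as $\dot z$ remains positive in $J_\tau$, we may integrate the bound on $\dot\xi$ by using~\eqref{eqSmall}. We obtain, uniformly in time,
\[ \xi=\xi_0+o(1),\qquad\text{and therefore}\qquad\rho\dot z=\sin\theta+o(1). \]
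So $\dot z$ cannot reach $0$, and these estimates hold on all of $J_\tau$. It follows that
\[ \dot s=\abs{f_z}\dot z+o(1)\geq\sin\theta-C\e_k\dot z+o(1). \]
Since $\int\dot z\,dt\leq2$, we get $s\geq\tau(\sin\theta+o(1))$ at the time $t_c+\tau$.

Thus, for a fixed small $\tau$, the vectors $\dot\gamma_k(t_c+\tau)$ eventually stay in a compact subset of $T(\Sigma\setminus Z)$, on the side $f_z>0$. Let $w$ be one of their limit points. The unit vector $d\pi(w)$ has tangential momentum $\xi_0+o(1)$, and its normal component is bounded below by $o(1)$, because $f_z\dot z>0$. So it is $o(1)$-close to the reflected vector at $x_0$. The geodesic of $D$ which it defines stays in $\Int D$ up to the time $t$, and ends $o(1)$-close to $\Psi_t(d\pi(v))$. The corresponding subsequence of $\gamma_k$ converges smoothly to a lift of this geodesic. Letting $\tau\to0$ ends the proof.
\end{proof}

\section{Proof of Theorem~\ref{thmCm}}\label{sectCm}

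Under Assumption~\ref{A2}, $f_{zz}>0$ on $Z$. By the Morse lemma with parameters, $\sgn(f_z)\sqrt{2f}$ is a smooth coordinate, which we call $z$ from now on. It is defined up to sign on a \emph{collar} $\{\abs z\leq\delta\}$ of $Z$, where
\[ \pi(x,z)=(x,z^2/2),\qquad s=z\abs z/2,\qquad g_0=G(x,z^2/2)+z^2dz^2=G(x,\abs s)+ds^2. \]

\begin{lemma}\label{lemNormal}
After pulling back $g_\e$ by a diffeomorphism of $\Sigma$ which is $O(\e^2)$-close to the identity in every $C^m$ topology, we have in the collar
\[ g_\e=G^\e_{ij}(x,z)\,dx^idx^j+\rho^2dz^2,\qquad G^\e=G(x,z^2/2)+O(\e^2),\qquad\rho^2=z^2+\e^2a_\e(x,z). \]
The estimate on $G^\e$ holds with all derivatives. The function $a_\e$ is bounded with all its derivatives, and $a_\e\geq c$ if $\delta$ is small.
\end{lemma}
\begin{proof}
Consider the vector field which is $g_\e$-orthogonal to the slices and on which $dz=1$. It equals $\partial_z+O(\e^2)$ in every $C^m$ norm, because $g_0$ is nondegenerate on the slices and $g_\e(\partial_{x^i},\partial_z)=O(\e^2)$. Its flow from $Z$ defines a map $(x,z)\mapsto(x+O(\e^2),z)$, which does not depend on the choice of the sign of $z$. We extend this map to $\Sigma$ with a cutoff. The new metric has no cross term in the collar, and it is still $g_0+O(\e^2)$ with all derivatives. Finally, \eqref{eqLower} shows that $a_\e\geq c$ on $Z$, hence near $Z$.
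\end{proof}

This diffeomorphism does not affect the statements of Theorems~\ref{thmCm} and~\ref{thmAnosov}, so we assume that $g_\e$ has this form. Differentiating $\rho=(z^2+\e^2a_\e)^{1/2}$, we find for each $m\geq0$
\begin{equation}\label{eqRho} \abs{\partial_x^m(\rho-\abs z)}\leq\frac{C_m\e^2}{\abs z+\e},\qquad\rho-\abs z\geq\frac{c\,\e^2}{\abs z+\e}. \end{equation}
The integral of $\e^2/(\abs z+\e)$ over $[-\delta,\delta]$ is equivalent to $2\e^2\abs{\log\e}$.

\begin{proof}[End of the proof of Theorem~\ref{thmCm}]
Let $\alpha=(1-\abs\xi_\e^2)^{1/2}$, seen as a function of $(x,z,\xi)$. On a unit speed geodesic with $\dot z>0$, we have $\rho\dot z=\alpha$. With $z$ as the independent variable, Hamilton's equations become
\begin{equation}\label{eqReduced} \frac{dt}{dz}=\frac\rho\alpha,\qquad\frac{dx}{dz}=-\partial_\xi(\rho\alpha),\qquad\frac{d\xi}{dz}=\partial_x(\rho\alpha). \end{equation}
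For $\e=0$, we have $\rho=\abs z$. The solutions are then geodesics of $g_0$ for $z\neq0$, and $(t,x,\xi)$ is continuous at $z=0$. So they project to billiard trajectories.

Consider a collision, and reduce $\delta$ so that the corresponding solution for $\e=0$ stays in one chart and satisfies $\alpha\geq c$ for $\abs z\leq\delta$. Near this solution, the right-hand side of~\eqref{eqReduced} is continuous in $z$, and all its derivatives in $(x,\xi)$ are bounded uniformly in $\e$. By~\eqref{eqRho}, it differs from its value at $\e=0$ by $O(\e^2/(\abs z+\e))$, and so does each of these derivatives. We apply Gronwall's lemma to~\eqref{eqReduced}, and then to its variational equations of each order. This shows that the transition map from $\{z=-\delta\}$ to $\{z=\delta\}$, together with the transition time, is $O(\e^2\abs{\log\e})$-close in $C^m$ to that of the billiard.

Near a point of $A$, the flow is a finite composition of such transitions and of motions in compact subsets of $\Sigma\setminus Z$, which meet the sections $\{\abs z=\delta\}$ transversally. These motions, and the normalization of the speed, contribute $O(\e^2)$ in $C^m$. This proves the upper bound.

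For the lower bound, start on $\{z=-\delta\}$ with the $g_0$-unit vector which points perpendicularly towards the wall. The billiard trajectory returns to the level $y=\delta^2/2$ at the time $\int\abs z\,dz=\delta^2$. The geodesic of $g_\e$ has speed $1+O(\e^2)$. By~\eqref{eqRho}, it needs a length at least $\int\rho\,dz\geq\delta^2+c\,\e^2\abs{\log\e}$ to reach $\{z=\delta\}$, and $\dot y$ is close to $1$ near that moment. So at the time $\delta^2$, the two values of $y$ differ by at least a constant times $\e^2\abs{\log\e}$.
\end{proof}

\section{Proof of Theorem~\ref{thmAnosov}}\label{sectAnosov}

We begin with the characterization of Anosov geodesic flows by the index form. It is known (compare~\cite{CI}), and we recall how it follows from two classical theorems.

\begin{fact}\label{factIndex}
The geodesic flow of a closed Riemannian manifold is Anosov if and only if $\Lambda>0$.
\end{fact}
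\begin{proof}
If $\Lambda>0$, there are no conjugate points. By Eberlein's theorem \cite[Theorem 3.2]{Ebe}, the flow is then Anosov provided that no nonzero orthogonal Jacobi field $J$ is bounded on $\R$. For a compactly supported function $\chi$, we have $\Lambda\int\chi^2\abs J^2\leq I(\chi J)=\int\dot\chi^2\abs J^2$. Taking $\chi\to1$ with $\int\dot\chi^2\to0$ shows that a bounded $J$ is zero.

Conversely, if the flow is Anosov, its stable and unstable bundles are transverse to the vertical bundle \cite{Kli,Man}. They are thus the graphs of two continuous symmetric solutions $U^s,U^u$ of the Riccati equation, and $U^u-U^s$ is invertible. With $U=(U^s+U^u)/2$, an integration by parts gives
\[ I(V)=\int\abs{V'-UV}^2+\tfrac14\abs{(U^u-U^s)V}^2\geq c\int\abs V^2.\qedhere \]
\end{proof}

\subsection{The geometry of the collar}

We keep the normal form of Lemma~\ref{lemNormal}, and choose $\delta$ so that $S$ is positive definite on the slices of the collar. We write
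\[ N=\frac{\partial_z}\rho,\qquad\sigma=\frac z\rho,\qquad\mu=1-\sigma^2=\frac{\e^2a_\e}{\rho^2},\qquad\lambda=\frac\mu{\rho^2}. \]
Thus $d\pi(N)=\sigma\partial_y$ and $\mu\rho=O(\e)$. We decompose a velocity $v$ and a vector $V$ as
\[ v=u+\alpha N,\qquad V=W+\omega N,\qquad\text{and set}\quad b=\alpha W-\omega u, \]
where $u$ and $W$ are tangent to the slices. For a symmetric $2$-tensor $Q$, let $(Q\wedge Q)(v,V)=Q(v,v)Q(V,V)-Q(v,V)^2$. We denote by $R_\e$ the curvature of $g_\e$, by $R$ that of $g$, and by $\bar\Gamma$ the Christoffel symbols of the level sets of $y$ in $D$. We identify $S$ with an endomorphism when needed.

\begin{lemma}\label{lemCollar}
Along a curve in the collar with bounded velocity $v$,
\begin{equation}\label{eqConn} V'=\big[\dot W+\bar\Gamma(u,W)+\sigma S(\omega u+\alpha W)\big]+\big[\dot\omega-\sigma S(u,W)\big]N+O\big((\e+\mu\abs\alpha)\abs V\big). \end{equation}
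For a unit vector $v$,
\begin{equation}\label{eqCurv} R_\e(V,v)=R(d\pi V,d\pi v)+\mu\,(S\wedge S)(u,W)-\lambda S(b,b)+O\big(\rho\lambda\abs b^2+\e\abs V^2\big). \end{equation}
Along a unit speed geodesic, $y=z^2/2$ satisfies $\dot y=\sigma\alpha$ and
\begin{equation}\label{eqY} \ddot y=(1+O(\rho))\,\lambda\alpha^2+\sigma^2S(u,u)+O(\e). \end{equation}
\end{lemma}
\begin{proof}
The slices have second fundamental form $\partial_zG^\e/(2\rho)=\sigma S+O(\e)$. The remaining terms of the connection appear only in $\nabla_N$, and are multiples of $\rho_x/\rho=O(\mu)$. This gives~\eqref{eqConn}.

Let $C_p$ be the bilinear form given by the Christoffel symbols of the first kind of $g_\e$, that is, $C_p(\partial_i,\partial_j)=g_\e(\nabla_{\partial_i}\partial_j,\partial_p)$, where the indices run over all coordinates. The curvature $R_\e(V,v)$ is the sum of a term which is linear in the second derivatives of the metric, and of
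\[ -\sum_{p,q}g_\e^{pq}\big(C_p(v,v)C_q(V,V)-C_p(v,V)C_q(v,V)\big). \]
At a point where $z\neq0$, we compare this with the same expression for $g_0$, which equals $R(d\pi V,d\pi v)$. The metrics have no cross term, so the coefficients of all terms differ by $O(\e^2)$, except for the term $p=q=z$. We have
\[ C_z=zQ+O(\e^2),\qquad Q=dz^2-S. \]
So this last term is $-\sigma^2Q\wedge Q+O(\e^2/\rho)$ for $g_\e$, and $-Q\wedge Q$ for $g_0$. Hence $R_\e-\pi^*R-\mu\,Q\wedge Q$ has coefficients $O(\e^2/\rho)=O(\mu\rho)$ in the coordinates $(x,z)$.

This difference has the symmetries of a curvature tensor, so it is a quadratic form in $v\wedge V$. The coordinates of $v\wedge V$ are those of $b/\rho$ and $u\wedge W$. Since
\[ (Q\wedge Q)(v,V)=(S\wedge S)(u,W)-S(b,b)/\rho^2, \]
we obtain~\eqref{eqCurv}. It extends to $z=0$ by continuity.

Finally, $\dot z=\alpha/\rho$ and $\ddot z=-C_z(v,v)/\rho^2$ along a geodesic. So
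\[ \ddot y=\dot z^2+z\ddot z=\mu\dot z^2+\sigma^2S(u,u)+O\big(\mu\rho(1+\dot z^2)\big), \]
which is~\eqref{eqY}.
\end{proof}

We reduce $\delta$ so that, for small $\e$, the error terms containing $\lambda$ in \eqref{eqCurv} and \eqref{eqY} are at most half of $\lambda S(b,b)$ and $\lambda\alpha^2$ respectively. Setting $\lambda=0$ outside the collar, we have on all of $\Sigma$
\begin{equation}\label{eqUpper} R_\e(V,v)\leq C\abs V^2-\tfrac12\lambda S(b,b)\leq C\abs V^2. \end{equation}
We will also use the function $s_\e(x,z)=\int_0^z\rho(x,z')\,dz'$. By~\eqref{eqRho}, $s_\e-s$ and its derivatives in $x$ tend uniformly to $0$. Along a curve of bounded speed,
\begin{equation}\label{eqS} \dot s_\e=\alpha+\partial_xs_\e\cdot u=\alpha+o(1). \end{equation}
In particular, curves of bounded $g_\e$-speed are equicontinuous in $\Sigma$ as $\e\to0$.

\subsection{Limits of geodesics and of index forms}

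A \emph{lift} of an extended trajectory $\Gamma$ is a continuous curve $\gamma$ in $\Sigma$ such that $\pi\circ\gamma=\Gamma$, and whose coordinates $(x,s)$ in the collar are $C^1$ functions of time. Every extended trajectory has a lift, in which $s$ changes sign at each collision. Along a lift, we use the notations $u,\alpha,W,\omega,b$ with $N=\partial_s$. At a collision, $\abs\alpha=\sin\theta$.

\begin{prop}\label{propLimit}
Let $\e_k\to0$, and let $\gamma_k:\R\to\Sigma$ be unit speed geodesics of $g_{\e_k}$. A subsequence converges locally uniformly to a lift $\gamma$ of an extended trajectory, and smoothly where $\gamma\notin Z$. Locally in time, while $\gamma$ is in the interior of the collar:
\begin{enumerate}
\item $(u_k,\alpha_k)\to(u,\alpha)$ uniformly;
\item $\sigma_k\to\sgn s$ in $L^2$, where $\sgn0=0$;
\item the measures $\lambda_k\alpha_k^2\,dt$ converge weakly to $\sum_j2\sin\theta_j\,\delta_{t_j}$, where the $t_j$ are the collision times and the $\theta_j$ are the angles.
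\end{enumerate}
\end{prop}
\begin{proof}
Equation~\eqref{eqConn} with $V=v$ shows that $u_k$ and $\alpha_k$ are uniformly Lipschitz. With~\eqref{eqS} and the Arzel\`a--Ascoli theorem, we obtain a limit $\gamma$ which is $C^{1,1}$ with unit speed in the coordinates $(x,s)$, and which satisfies Statement 1. Outside $Z$, the convergence is smooth and $\gamma$ is a geodesic of $g_0$.

Where $\gamma$ is in the collar and $s\neq0$, the function $y=\abs s$ satisfies $\ddot y=S(u,u)\geq0$. Thus, once $\gamma$ leaves $Z$, it must leave the collar before it returns. So $\gamma^{-1}(Z)$ is a locally finite union of points and intervals. At an isolated point, $\pi\circ\gamma$ has a collision if $\alpha\neq0$, and is $C^1$ if $\alpha=0$. On an interval, $\alpha=0$, and the tangential part of~\eqref{eqConn} gives $\dot u+\bar\Gamma(u,u)=0$ in the limit, so we have a glide. Hence $\pi\circ\gamma$ is an extended trajectory.

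Statement 2 is clear where $s\neq0$. On a compact subinterval of a glide, $\dot y_k=\sigma_k\alpha_k$ tends to $0$ at both ends. Integrating~\eqref{eqY} gives $\int\sigma_k^2S(u_k,u_k)\to0$, while $\abs{u_k}\to1$. This proves Statement 2.

By~\eqref{eqY} and $\abs{\dot y_k}\leq1$, the measures of Statement 3 have locally bounded mass. Their densities tend to $0$ locally uniformly where $s\neq0$, and $\rho_k\to\abs z$ uniformly. So $\rho_k\lambda_k\alpha_k^2\to0$ in $L^1$. Passing to the limit in~\eqref{eqY} in the sense of distributions, we see that the measures converge to
\[ \frac{d^2}{dt^2}\abs s-\mathbf 1_{\{s\neq0\}}S(u,u)=\sum_j2\abs{\alpha(t_j)}\delta_{t_j}.\qedhere \]
\end{proof}

In the situation of Proposition~\ref{propLimit}, choose a parallel orthonormal frame of $\dot\gamma_k^\perp$. In the basis $(\partial_{x^i},N)$, it solves the linear equation $V'=0$ given by~\eqref{eqConn}. The coefficients of this equation are bounded. They converge in $L^2$, by Statements 1 and 2 and because $\mu_k\alpha_k\to0$ almost everywhere. After a further extraction, the frames therefore converge in $H^1_{\mathrm{loc}}$ to an orthonormal frame of $\dot\gamma^\perp$. The limit is parallel for $g_0$ outside $Z$. Along the glides, it satisfies $\dot W+\bar\Gamma(u,W)=0$ and $\dot\omega=0$.

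With these frames, we identify the orthogonal fields along $\gamma_k$ and along $\gamma$ with functions $V:\R\to\R^{n-1}$, so that $\abs{V'}=|\dot V|$. A continuous field along $\gamma$ projects to a field along $\Gamma=\pi\circ\gamma$ which is reflected at each collision, with $\hat V=b/\alpha$. The projection is continuous at a grazing time if $\omega=0$ there, or if this time is isolated and $s$ does not change sign. We use the same letter for a field and its projection.

\begin{prop}\label{propIndex}
In this situation:
\begin{enumerate}
\item Let $V_k$ be fields supported in a fixed compact interval, with $\int\abs{V_k}^2=1$ and $I_{\gamma_k}(V_k)\leq\beta$. Then there is an admissible field $V$ along $\Gamma$ with $\int\abs V^2=1$ and $I_\Gamma(V)\leq\beta$.
\item Let $V$ be an admissible field along $\Gamma$ which is tangent to the wall at every grazing time. Then $I_\Gamma(V)\geq\limsup_k\Lambda(g_{\e_k})\int\abs V^2$.
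\end{enumerate}
\end{prop}
\begin{proof}
We first consider any sequence $V_k\to V$ which converges uniformly, with supports in a fixed interval. By~\eqref{eqCurv}, we may write $R_{\e_k}(V_k,\dot\gamma_k)=P_k-B_k$, where $P_k$ is uniformly bounded and
\[ B_k=(1+O(\rho_k))\,\lambda_kS(b_k,b_k)\geq0. \]
Outside $Z$, $P_k$ tends to $R(V,\dot\Gamma)$, and $B_k$ tends locally uniformly to $0$. On a glide, $\sigma_k\to0$ and $\mu_k\to1$ in measure. So $P_k$ tends in $L^1$ to $R(W,u)+(S\wedge S)(u,W)$, which is the curvature of the wall by the Gauss equation. Near a collision, we write $\lambda_kS(b_k,b_k)=\lambda_k\alpha_k^2\,S(b_k/\alpha_k,b_k/\alpha_k)$. By Statement 3 of Proposition~\ref{propLimit}, the integral of $B_k$ there tends to $2\sin\theta\,S(\hat V,\hat V)$. Thus the curvature and collision terms of $I_\Gamma(V)$ are all accounted for, and only $B_k$ near the grazing times remains to be studied.

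Let us prove Statement 1. By~\eqref{eqUpper}, $V_k$ is bounded in $H^1$ and $\int\lambda_k\abs{b_k}^2$ is bounded. A subsequence converges to some $V$, uniformly and weakly in $H^1$. Assume that $\omega(t_0)\neq0$ at a grazing time $t_0$. Then $b(t_0)=-\omega u\neq0$, so $\int\lambda_k\,dt$ is bounded on a neighborhood of $t_0$. This has two consequences.
\begin{itemize}
\item The time $t_0$ does not belong to a glide, since $\lambda_k=\mu_k/\rho_k^2\to\infty$ in measure on a glide.
\item The function $s$ does not change sign at $t_0$. Otherwise, for each small $\tau$ and large $k$, $\gamma_k$ would cross $\{\abs z\leq\e_k\}$ during $J=[t_0-\tau,t_0+\tau]$. In this region $\lambda\rho\geq c/\e_k$, so
\[ \sup_J\abs{\alpha_k}\int_J\lambda_k\,dt\geq\int_J\lambda_k\rho_k\abs{\dot z_k}\,dt\geq c. \]
This is impossible for small $\tau$, because $\alpha(t_0)=0$.
\end{itemize}
Therefore $V$ projects to an admissible field. Since $B_k\geq0$, and since $\int|\dot V|^2$ is weakly lower semicontinuous, we get $I_\Gamma(V)\leq\beta$.

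Now let us prove Statement 2. The field $V$ lifts to an $H^1$ field along $\gamma$. Its component $\omega$ vanishes at the grazing times, which form locally a finite union of points and intervals. Near these times, write $\omega=\langle V,\nu\rangle$, where $\nu(t)\in\R^{n-1}$ represents the projection of $N$ onto $\dot\gamma^\perp$. Thus $\abs\nu^2=1-\alpha^2$ is close to $1$. Cutting off the component of $V$ along $\nu$, we may approximate $V$ in $H^1$ by fields such that $\omega=0$ on a neighborhood of the grazing times. It suffices to treat such a field.

Let $\chi$ be a cutoff supported in this neighborhood and equal to $1$ near the grazing times. Define $\nu_k$ along $\gamma_k$ in the same way as $\nu$, and set
\[ V_k=V-\chi\,\langle V,\nu_k\rangle\,\nu_k/\abs{\nu_k}^2. \]
Since $\nu_k\to\nu$ in $H^1$, we have $V_k\to V$ in $H^1$. Near the grazing times, $\omega_k=0$, so $B_k\leq C\lambda_k\alpha_k^2$. The integral of $B_k$ there tends to $0$ by Proposition~\ref{propLimit}. Hence $I_{\gamma_k}(V_k)\to I_\Gamma(V)$, which proves the statement.
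\end{proof}

\subsection{Approximating an extended trajectory by geodesics}

To use Statement 2, we need to know that a given extended trajectory is a limit of geodesics.

\begin{prop}\label{propShadow}
Assume that $\e_k\to0$ and $\Lambda(g_{\e_k})\geq\beta>0$. Let $\gamma$ be a lift of an extended trajectory, and $T>0$. Then $\gamma|_{[0,T]}$ is a uniform limit of unit speed geodesics of $g_{\e_k}$.
\end{prop}
\begin{proof}
We first construct curves $\eta_k$ which are almost geodesics. Near the times when $\gamma\in Z$, define $\eta_k$ by $x(\eta_k)=x(\gamma)$ and $s_{\e_k}(\eta_k)=s(\gamma)$. Where $\gamma\notin Z$, these curves converge smoothly to $\gamma$, so we can join them to $\gamma$ with a cutoff. They are $C^1$ and piecewise smooth, and their speed tends uniformly to $1$ by~\eqref{eqS}. Differentiating~\eqref{eqS} gives
\[ \dot\alpha_k=\ddot s-(\rho_x\cdot u)\,\alpha_k/\rho+o(1), \]
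which is bounded. By~\eqref{eqConn}, the acceleration of $\eta_k$ is bounded. It tends to $0$ where $\gamma\notin Z$. It is $O(\e_k)$ inside the glides, where $\sigma_k=\alpha_k=0$. After reparametrization by arc length, the geodesic curvature $\varkappa_k$ of $\eta_k$ therefore satisfies $\int_0^T\varkappa_k\to0$.

Lift $\eta_k$ to the universal cover of $(\Sigma,g_{\e_k})$, and let $r$ be the distance to $p=\eta_k(0)$. There are no conjugate points, so $r$ is smooth outside $p$. We claim that
\begin{equation}\label{eqHess} \Hess r\geq-C_T\,(g_{\e_k}-dr^2)\qquad\text{on }\{0<r\leq T\}, \end{equation}
where $C_T$ does not depend on $k$. Let $w$ be a unit vector orthogonal to $\nabla r$. Then $\Hess r(w,w)$ is the index $I(J)$ of the Jacobi field along the radial segment which equals $0$ at $p$ and $w$ at the other end. The field $\tilde J=\max(1-1/\abs J,0)\,J$ vanishes at both ends. It satisfies $|\tilde J'|\leq\abs{J'}$ and $\abs J\leq|\tilde J|+1$. By~\eqref{eqUpper}, the quadratic form $C\abs V^2-R_\e(V,v)$ is nonnegative, so its value on $\tilde J$ is at most its value on $J$. Thus
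\[ I(J)+C\int\abs J^2\geq I(\tilde J)+C\int|\tilde J|^2\geq(\beta+C)\int|\tilde J|^2. \]
Since $(\beta+C)X^2-C(X+1)^2$ is bounded below on $\R$, this proves~\eqref{eqHess}.

Along $\eta_k$, let $\phi=\abs{\dot\eta_k-\nabla r}$. Then $\phi^2=2-2\dot r$, and $\phi\to0$ as $t\to0$. By~\eqref{eqHess},
\[ \frac d{dt}\phi^2\leq2C_T(1-\dot r^2)+2\varkappa_k\leq2C_T\phi^2+2\varkappa_k. \]
Gronwall's lemma shows that $\phi$ stays small, so that $\eta_k$ does not return to $p$, and that $\sup_{(0,T]}\phi\to0$ as $k\to\infty$. In particular, $r(\eta_k(t))\to t$ uniformly.

Let $\gamma_k$ be the unit speed geodesic from $p$ through $\eta_k(T)$. For $t\in(0,T]$, project $\eta_k|_{[t,T]}$ radially onto the sphere of center $p$ through $\eta_k(t)$. By~\eqref{eqHess}, this inward projection expands vectors orthogonal to $\nabla r$ by at most $e^{C_TT}$. We obtain a path from $\eta_k(t)$ to $\gamma_k(r(\eta_k(t)))$ of length at most $Te^{C_TT}\sup\phi$. Hence $\gamma_k\to\gamma$ uniformly on $[0,T]$.
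\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thmAnosov}]
\emph{The lower bound.} Assume that $\Lambda(g_{\e_k})<\beta$ for a sequence $\e_k\to0$. We first shorten the test fields, by the usual IMS localization formula for Schr\"odinger operators. Let $\chi$ be smooth and supported in $[0,1]$, with $\int\chi^2=1$. For $L>0$, let $\chi_\tau(t)=L^{-1/2}\chi((t-\tau)/L)$. For any field $V$,
\[ \int\norm{\chi_\tau V}_{L^2}^2d\tau=\norm V_{L^2}^2,\qquad\int I(\chi_\tau V)\,d\tau=I(V)+L^{-2}\norm{\dot\chi}_{L^2}^2\norm V_{L^2}^2. \]
After a translation of time, there are thus geodesics $\gamma_k$ and fields $V_k$ supported in $[0,L]$, with $\int\abs{V_k}^2=1$ and $I_{\gamma_k}(V_k)\leq\beta+CL^{-2}$. Propositions~\ref{propLimit} and~\ref{propIndex} give $\Lambda_-(D)\leq\beta+CL^{-2}$. Letting $L\to\infty$ proves the lower bound. The Anosov property follows from Fact~\ref{factIndex}.

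\emph{The upper bound.} Assume that $\Lambda(g_{\e_k})\geq\beta>0$ for a sequence $\e_k\to0$. Let $(\Gamma,V)$ be as in the definition of $\Lambda_+(D)$. By Proposition~\ref{propShadow}, a lift of $\Gamma$ is a limit of geodesics on an interval around the support of $V$. Propositions~\ref{propLimit} and~\ref{propIndex} give $I_\Gamma(V)\geq\beta\int\abs V^2$. Hence $\Lambda_+(D)\geq\beta$.

\emph{The upper bound for $n=2$.} In this case, the fields which define $\Lambda_+(D)$ vanish at the grazing times. They may be approximated by fields which vanish near these times, and then split into pieces. So $\Lambda_+(D)$ is the infimum over the fields supported in finite billiard trajectories which have only transverse collisions. Such trajectories are limits of geodesics by Theorem~\ref{thmC0}. The previous argument then applies for every $\beta\in\R$.

\emph{Generic tables for $n=2$.} We now write $\Lambda_\pm(g)$ for $\Lambda_\pm(D)$. The dispersing metrics on $D$ form an open subset of a Fr\'echet space, hence a Baire space. A finite trajectory with transverse collisions persists when $g$ is perturbed, and~\eqref{eqIndex2} varies continuously. (It can always be continued to an extended trajectory, since a flight between two contacts must leave a fixed neighborhood of the walls.) So $\Lambda_+$ is upper semicontinuous, and therefore continuous on a residual set. To prove that $\Lambda_-=\Lambda_+$ on this set, it suffices to show that
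\begin{equation}\label{eqEnvelope} \Lambda_-(g)\geq\liminf_{g'\to g}\Lambda_+(g'). \end{equation}

Consider an admissible pair $(\Gamma,V)$. Since $V$ vanishes on the glides, we may reduce as above to a compact piece of $\Gamma$ which has no glide and has its endpoints in $\Int D$. It is tangent to the walls at finitely many points $P$. For each of them, let $A_P$ be a short geodesic arc tangent to the wall at $P$. We choose these arcs disjoint from each other and from the endpoints. The image of $\Gamma$ is a finite union of geodesic arcs. So we may choose two small discs in $\Int D$, centered on $A_P$ on both sides of $P$, which meet this image only along $A_P$. Each passage of $\Gamma$ through one of the discs runs along all of $A_P$.

Replace $A_P$ by a $C^\infty$-close curve which coincides with $A_P$ beyond the discs, and which between the discs is a geodesic missing the wall. This is possible because $y$ is strictly convex along $A_P$. The geodesic curvature of the new curve is small and supported in the discs. So this curve is a geodesic of $g'=e^{2\psi}g$, where $\psi$ is $C^\infty$-small, is supported in the discs, and has the appropriate normal derivative along the curve. Doing this for each $P$, we obtain a billiard trajectory of $g'$ with the same collisions as $\Gamma$ and no tangency. The value of~\eqref{eqIndex2} on the function $V$ changes arbitrarily little, which proves~\eqref{eqEnvelope}.
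\end{proof}

\section{Application to embedded surfaces}\label{sectSphere}

\begin{proof}[Proof of Corollary~\ref{corCriterion}]
Let $V$ be an admissible field along an extended trajectory. Remove the glides, where $V=0$, and cut at the collisions. Each remaining piece is a geodesic segment of length $\ell\leq H$, which we parametrize by $[-\ell/2,\ell/2]$. Expanding $\int(\dot V+q\tan(qt)V)^2\geq0$ and integrating by parts, we get
\[ \int\dot V^2+q\tan(q\ell/2)\big(V(-\ell/2)^2+V(\ell/2)^2\big)\geq q^2\int V^2. \]
At each end, either $V=0$ or there is a collision. In the second case, $q\tan(q\ell/2)\leq\kappa/\sin\theta$ by~\eqref{eqCriterion}. Each collision belongs to two pieces. Summing and using~\eqref{eqIndex2}, we obtain $\Lambda_-(D)\geq q^2-\max K>0$, and Theorem~\ref{thmAnosov} applies.
\end{proof}

We now construct a table in $\mathbb S^2$ with four obstacles which satisfies this criterion with $q=3/2$. Let $a_1,\dots,a_4\in\R^3$ be the vertices of a regular tetrahedron centered at $0$, with edges of length $1$. For a large number $M$, define
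\[ O_i=\Big\{x\in\mathbb S^2:\ e^{M\langle x,a_i\rangle}>\sum_{j\neq i}e^{M\langle x,a_j\rangle}\Big\},\qquad D=\mathbb S^2\setminus\bigcup_{i=1}^4O_i. \]
These inequalities are modelled on those which describe the complement of the amoeba of a hyperplane. By symmetry, it suffices to study $O_1=\{F<1\}$, where
\[ F=\sum_{j=2}^4e^{-ML_j},\qquad L_j(x)=\langle x,a_1-a_j\rangle. \]
Since $\Hess L_j=-L_j\,g$ on the sphere,
\begin{equation}\label{eqHessF} \Hess F=\sum_{j=2}^4e^{-ML_j}\big(M^2dL_j^2+ML_j\,g\big). \end{equation}

\begin{fact}\label{factTable}
For large $M$, the $O_i$ are smooth discs with disjoint closures, the table $D$ is dispersing, and $H\leq2$.
\end{fact}
\begin{proof}
The set $\{F\leq1\}$ lies in the open triangle $\{L_2,L_3,L_4>0\}$, which is a face of a regular tetrahedral tiling of $\mathbb S^2$. On this convex triangle, $\Hess F$ is positive definite, and $F<1$ at its center for large $M$. This gives the first two claims.

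At a point $x\in D$, the two largest of the numbers $\langle x,a_i\rangle$ differ by at most $(\log3)/M$. So $D$ shrinks to the union of the edges of the tiling as $M\to\infty$. These edges have length $\arccos(-1/3)<2$ and meet at angles $2\pi/3$, so their union contains no geodesic arc of length $2$. By compactness, neither does $D$ for large $M$.
\end{proof}

Let $P\in\partial O_1$ and $w_j=e^{-ML_j(P)}$, so that $w_2+w_3+w_4=1$. We number the vertices so that $w_2\geq w_3\geq w_4$, and set $\eta=w_3+w_4\leq2/3$. The next two lemmas compare both sides of~\eqref{eqCriterion} with $\eta$.

\begin{lemma}\label{lemKappa}
For large $M$, we have $M/3\leq\abs{\nabla F(P)}\leq M$ and $\kappa(P)\geq cM\eta$, where $c>0$ does not depend on $M$ or $P$.
\end{lemma}
\begin{proof}
The vector $-\nabla F(P)/M$ is the projection onto $P^\perp$ of $X=\sum w_j(a_1-a_j)$. We have $\abs X\leq1$. We also have $\abs X\geq1/2$, because $\langle X,a_1\rangle=1/2$ and $\abs{a_1}<1$. Moreover,
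\[ 0\leq\langle X,P\rangle=\frac1M\sum w_j\log(1/w_j)\leq\frac{\log3}M. \]
This proves the first claim.

Let $T$ be a unit tangent vector to the wall at $P$. By~\eqref{eqHessF} and $w_2\geq w_3\geq\eta/2$,
\[ \kappa(P)=\frac{\Hess F(T,T)}{\abs{\nabla F}}\geq\frac{M\eta}2\big(L_2(T)^2+L_3(T)^2\big). \]
The common kernel of $L_2$ and $L_3$ is $\R a_4$. By our numbering, $\langle P,a_4\rangle=\min_i\langle P,a_i\rangle$, and this minimum is bounded above by a negative constant on $\mathbb S^2$. Since $T\perp P$, the vector $T$ is bounded away from $\R a_4$. This proves the second claim.
\end{proof}

\begin{lemma}\label{lemAngle}
For large $M$, if a geodesic segment of length $\ell$ in $D$ leaves $P$ with angle $\theta$, then $\ell\sin\theta\leq42\,\eta$.
\end{lemma}
\begin{proof}
Let $v$ be the initial vector of the segment. Let $t=\min(\ell,1/M)$ and $Q=P\cos t+v\sin t$. The point $Q$ is not in $O_2$, and the $L_j$ are $1$-Lipschitz. Hence
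\[ e^{-ML_2(Q)}\leq1+e^{-ML_3(Q)}+e^{-ML_4(Q)}\leq1+e\eta, \]
so $-ML_2(Q)\leq e\eta$. On the other hand, $0\leq ML_2(P)=-\log(1-\eta)\leq2\eta$. Therefore
\[ -L_2(v)=\frac{L_2(P)\cos t-L_2(Q)}{\sin t}\leq\frac{6\eta}{Mt}. \]
With Lemma~\ref{lemKappa} and $Mt\leq1$, we get
\[ \sin\theta=\frac{dF(v)}{\abs{\nabla F}}=-\frac M{\abs{\nabla F}}\sum_jw_jL_j(v)\leq3\Big(\frac{6\eta}{Mt}+\eta\Big)\leq\frac{21\eta}{Mt}. \]
Finally, $\ell/(Mt)=\max(1/M,\ell)\leq2$.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thmGenus}]
Let $q=3/2$. Then $K=1<q^2$, and $qH\leq3<\pi$ by Fact~\ref{factTable}. By convexity, $q\tan(q\ell/2)\leq11\ell$ for $\ell\leq2$. By Lemma~\ref{lemAngle}, the right-hand side of~\eqref{eqCriterion} is at most $462\,\eta$. By Lemma~\ref{lemKappa}, the left-hand side is at least $cM\eta$. So~\eqref{eqCriterion} holds for a large $M$, which we now fix.

Let $p\geq3$ be the required genus. Remove from $\Int D$ another $p-3$ round discs with disjoint closures, of a radius $r$ so small that $\cot r\geq22$. Each geodesic segment of the new table $D'$ is a segment of $D$, so~\eqref{eqCriterion} still holds on the old walls. It holds on the new walls because $\kappa=\cot r\geq11\ell$.

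Choose a smooth function $\varphi$ on $D'$ which is positive in the interior and equal to $2y$ near the walls. Let
\[ \Sigma=\{(x,z)\in D'\times\R:\ z^2=\varphi(x)\},\qquad\pi(x,z)=x. \]
This smooth surface is the double of a sphere with $p+1$ holes, so it is orientable of genus $p$. Assumptions~\ref{A1}--\ref{A3} hold. For small $\e$, the map
\[ (x,z)\mapsto\big(\cos(\e z)\,x,\ \sin(\e z)\big)\in\mathbb S^3\subseteq\R^3\times\R \]
is an embedding of $\Sigma$. It induces the metric
\[ \cos^2(\e z)\,\pi^*g+\e^2dz^2=\pi^*g+\e^2\Big(dz^2-\frac{\sin^2(\e z)}{\e^2}\,\pi^*g\Big), \]
which is a flattening. By Corollary~\ref{corCriterion}, its geodesic flow is Anosov for all small $\e>0$.
\end{proof}

\end{document}
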